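\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\del}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Infinite sequences of Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leschke, Pedit and Pinkall conjectured that a compact Willmore surface of genus $g$ in the $4$-sphere with normal bundle degree $|v|>4(g-1)$ comes from a holomorphic curve in $\CP^3$ or from a minimal surface in $\R^4$. We prove that every Willmore immersion which does not arise in one of these two ways satisfies $|v|\le 4(g-1)+\Ind$, where $\Ind$ is its Morse index. In particular, the conjecture holds for stable surfaces of every genus. We also classify Willmore sequences in every genus. Such a sequence terminates, or has period two, or is pulled back from a torus, or its energy grows quadratically in both directions. The main step is to show that a Willmore surface with an infinite sequence has an eigenline spectral curve only if it covers a torus.
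\end{abstract}

\maketitle

\section{Introduction}

A transformation which turns solutions of a geometric equation into new solutions can be iterated, and the outcome of the iteration says a great deal about the initial solution. The oldest instance is the cascade method of Laplace: if the sequence of Laplace transforms of a linear hyperbolic equation breaks off, the equation can be integrated by quadratures. For harmonic maps from a Riemann surface into $\CP^n$ this role is played by the harmonic sequence \cite{wolfson}, which breaks off for the maps derived from holomorphic curves.

For maps into the $2$-sphere there are two well known reasons for holomorphicity. One is topological: Eells and Wood \cite{EW} proved that a harmonic map of degree at least $g$ from a surface of genus $g$ is holomorphic. The other is variational: stable harmonic maps are holomorphic up to orientation \cite{SY}, \cite{BBBR}. Among the remaining maps the tori are well understood \cite{PS}, \cite{hitchin}, \cite{BFPP}. Their associated family of flat connections has abelian holonomy, and its eigenlines define a spectral curve. Heller \cite{heller} showed that this mechanism is lost for minimal surfaces of higher genus in $S^3$; compare also \cite{GHP}.

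Willmore surfaces in $S^4$ behave similarly in low genus. Every Willmore sphere is the twistor projection of a holomorphic curve in $\CP^3$ or is M\"obius equivalent to a minimal surface in $\R^4$ \cite{bryant}, \cite{ejiri}, \cite{montiel}, and Willmore spheres have recently been classified in all codimensions \cite{MPW}. The same two possibilities exhaust the Willmore tori with non-trivial normal bundle \cite{LPP}, and all other Willmore tori have spectral curves \cite{bohle}. Leschke and Pedit \cite{LP} traced the results on spheres in $S^4$ and on tori with non-trivial normal bundle to a common source. They showed that the B\"acklund transforms of a Willmore surface $f\colon M\to S^4$ can be iterated to a sequence
\[
\dots,\ f_{-2},\ f_{-1},\ f_0=f,\ f_1,\ f_2,\ \dots
\]
of branched Willmore surfaces, that this sequence terminates only for twistor projections and Euclidean minimal surfaces, and that it must terminate in those two cases. For higher genus it is conjectured in \cite{LPP} and \cite{LP} that the sequence terminates as soon as the normal bundle degree satisfies $|v|\ge 4g-3$. This is proved in \cite{LPP} for surfaces which have a dual, that is, for which $f_{-1}=f_1$.

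This paper is about the sequences which do not terminate. Our first result, Theorem~\ref{thm:index}, says that a Willmore immersion with an infinite sequence satisfies
\[
|v|\le 4(g-1)+\Ind(f)\,,
\]
where $\Ind(f)$ is the Morse index of $f$. Hence the conjecture holds, with exactly the conjectured bound, for all stable Willmore surfaces. If $|v|\ge 4g$, the only stable Willmore surfaces are the twistor projections. Earlier index results concern special classes, such as inverted minimal surfaces \cite{michelat}, \cite{HM} and minimal surfaces in spheres \cite{KW}.

Our second result, Theorem~\ref{thm:class}, extends the classification in \cite{LP} to every genus. An infinite Willmore sequence has period two, or it is pulled back from a torus by a holomorphic map, or else the normal bundle degrees and Willmore energies of its members satisfy
\[
v_k=\tfrac13\sigma_\pm k+O(1)\,,\qquad
W(f_k)=\tfrac{2\pi}{3}\sigma_\pm k^2+O(|k|)\qquad\text{as } k\to\pm\infty
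\]
with integers $4\le\sigma_\pm\le 24(g-1)$. To prove this we attach to the sequence a decreasing chain of holomorphic line bundles which all carry the same meromorphic connection. The residues of this connection are monotone along the chain, and this forces linear growth of $v_k$ unless the chain becomes stationary. In the stationary case the associated family of flat connections is reducible. Theorem~\ref{thm:holonomy}, the counterpart of Heller's theorem for all Willmore surfaces in $S^3$ and $S^4$, then shows that $f$ covers a torus.

We do not decide here whether the index term can be dropped. For branched surfaces our classification shows that the conjecture in its original form holds precisely if quadratic growth never occurs.

\section{The cubic differential}

Let $M$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$. We use the quaternionic description of $S^4=\HP^1$ from \cite{coimbra}. A map $f\colon M\to S^4$ is a line subbundle $L$ of $V=M\times\H^2$, and its derivative is $\delta=\pi d|_L$ with $\pi\colon V\to V/L$. A complex structure $S$ on $V$ splits the trivial connection as
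\[
d=\hat\nabla+A+Q\,,\qquad \hat\nabla S=0\,,\quad *A=SA=-AS\,,\quad *Q=-SQ=QS\,,
\]
and $\hat\nabla$ has curvature $-(A\wedge A+Q\wedge Q)$. One calls $S$ the mean curvature sphere congruence of $f$ if
\[
SL=L\,,\qquad *\delta=S\delta=\delta S\,,\qquad \im A\subset L\subset\ker Q\,.
\]
By a \emph{Willmore surface} we mean a non-constant, possibly branched, conformal map with a smooth mean curvature sphere congruence satisfying $d{*A}=0$. Then $d^{\hat\nabla}A=d^{\hat\nabla}Q=0$. The Willmore energy is $W(f)=2\int_M\langle A\wedge *A\rangle$ and the normal bundle degree is $v=\deg(V,S)$. The map $f^\perp$ given by $L^\perp\subset V^*$ is the mirror image of $f$.

We use the following results of \cite[Sec.~2 and 3]{LP}. If the Willmore sequence of $f$ terminates in either direction, then $f$ or $f^\perp$ is the twistor projection of a holomorphic curve, or $f$ is M\"obius equivalent to a minimal surface in $\R^4$. The twistor projections are the surfaces with $A=0$. If the sequence does not terminate we call it \emph{infinite}. It then consists of Willmore surfaces $f_k$, $k\in\Z$, with $f_0=f$ and
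\begin{equation}\label{eq:seq}
Q_{k+1}=A_k\not\equiv0\,,\qquad S_{k+1}=-S_k\quad\text{on } L_k\text{ and on } V/L_{k+1}\,,
\end{equation}
\begin{equation}\label{eq:energy}
W(f_k)-W(f_{k-1})=4\pi v_k\,,\qquad v_{k+1}-v_k\le 4\deg K\,.
\end{equation}
Passing to $f^\perp$ reverses the sequence and the signs of the $v_k$. In this section and the next the sequence is assumed to be infinite unless stated otherwise.

Right multiplication by $i$ makes $V$ a complex bundle of rank four. Primes will denote types of forms with respect to this complex structure, and we write $\hat\nabla=\del+\delbar$. Let $V^\pm$ be the $\pm i$ eigenbundles of $S$ and $P^\pm$ the projections onto them. They are holomorphic bundles via $\delbar$, of degree $\pm v$. The forms $A'$ and $Q''$ map $V^-$ to $V^+$ and vanish on $V^+$, and the forms $A''$ and $Q'$ do the opposite. By \eqref{eq:seq},
\[
\ell_k=L_k\cap V_k^+=L_k\cap V_{k+1}^-\qquad\text{and}\qquad
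H_k=L_{k+1}+V_k^+=L_{k+1}+V_{k+1}^-
\]
are subbundles of rank one and three. They extend the image and the kernel of $A_k'$ across its zeros. Consider on $V$ the holomorphic structure
\[
d''-A_k''=\delbar_k+Q_k''=\delbar_{k+1}+A_{k+1}''\,.
\]
It preserves $V_k^+$ and $V_{k+1}^-$. It induces $\delbar_k$ on $V_k^+$ and $V/V_k^+\cong V_k^-$, and it induces $\delbar_{k+1}$ on $V_{k+1}^-$ and $V/V_{k+1}^-\cong V_{k+1}^+$. Since $A_k'$ is holomorphic, so are $\ell_k$ and $H_k$.

We can therefore define, for each $s\in\Z$, a holomorphic bundle $E_s$ of rank two with two holomorphic line subbundles $X_{s-1}$ and $Y_{s+1}$:
\[
\begin{array}{l|lll}
 & E_s & X_{s-1} & Y_{s+1}\\ \hline
s=2k & V_k^- & \ell_{k-1} & V_k^-\cap L_{k+1}\\
s=2k+1 & H_k/\ell_k\quad & V_k^+/\ell_k\quad & V_{k+1}^-/\ell_k
\end{array}
\]
In both rows $P_k^-$ induces a holomorphic isomorphism $E_s/X_{s-1}\cong Y_s$, and $P_{k+1}^+$ induces a holomorphic isomorphism $E_s/Y_{s+1}\cong X_{s+2}$. Projecting each subbundle along the other gives holomorphic maps
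\[
\iota_s\colon Y_{s+1}\to Y_s\qquad\text{and}\qquad \jmath_s\colon X_{s-1}\to X_{s+2}\,.
\]
At $p\in M$ both vanish to the same order $c_s(p)$, the order of contact of $X_{s-1}$ and $Y_{s+1}$. In addition there are non-zero holomorphic maps
\[
\phi_s\colon X_s\to KX_{s-1}\,,\qquad \phi_{2k}=Q_k'\,,\quad \phi_{2k+1}=\delta_k\,,
\]
whose vanishing orders we denote by $b_s(p)$.

Writing $d'=\del_{k+1}+A_{k+1}'+Q_{k+1}'$ we see that $d'$ maps sections of $V_{k+1}^-$ into $H_k$, and that
\begin{align}
d'\psi \bmod H_k&=\phi_{2k+3}(P_{k+1}^+\psi) &&\text{for }\psi\in\Gamma(H_k)\,,\label{eq:dH}\\
P_{k+1}^+d'\psi&=\phi_{2k+4}(P_{k+2}^+\psi) &&\text{for }\psi\in\Gamma(V_{k+1}^-)\,.\label{eq:dV}
\end{align}
Here $V/H_k$ is identified with $X_{2k+2}$. Apply \eqref{eq:dH} to sections of $V_k^+$, for which $d'\psi\equiv Q_k'\psi$ modulo $H_k$, and \eqref{eq:dV} to sections of $\ell_k$, for which $d'\psi=\del_k\psi$. This gives $\jmath_s\phi_s=\phi_{s+3}\jmath_{s+1}$ for all $s$. Consequently the holomorphic cubic differential
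\[
\Theta=\phi_s\phi_{s+1}\phi_{s+2}\,\jmath_s\in H^0(K^3)
\]
does not depend on $s$. For $s=0$ it is the differential $\delta AQ$, known from \cite{montiel} and \cite{LPP}.

We say that $f$ \emph{has a dual} if $L_{-1}=L_1$. This means $\jmath_0=0$, or equivalently $\Theta=0$. In this case all $\jmath_s$ vanish, so that $L_{k+2}=L_k$, $S_{k+1}=-S_k$ and $X_{s+4}=X_s$. If $f$ has no dual, then at every point
\begin{equation}\label{eq:orders}
b_s+b_{s+1}+b_{s+2}+c_s=\ord\Theta\,,
\end{equation}
and the maps $\iota_s$ identify all the bundles $Y_s$ away from the zeros of $\Theta$.

These bundles carry a natural connection. For $s=2k$ and $s=2k+1$ put
\[
D_s\colon\Gamma(Y_{s+1})\to\Gamma(KY_s)\,,\qquad D_s\psi=P_k^-d'\psi\,.
\]
For odd $s$ we represent $\psi$ by a section of $V_{k+1}^-$. The choice does not matter because $d'$ maps sections of $\ell_k$ into $V_k^+$. For a function $u$ we have $D_s(u\psi)=\del u\,\iota_s\psi+uD_s\psi$.

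\begin{lemma}\label{lem:connection}
If $f$ has no dual, then $D=\iota_s^{-1}D_s$ is a meromorphic connection which does not depend on $s$. If $c_s(p)=0$, then $D$ has no pole at $p$ as a connection on $Y_s$.
\end{lemma}

\begin{proof}
Independence of $s$ means $D_s\iota_{s+1}=\iota_sD_{s+1}$. For $s=2k$ and $\psi\in\Gamma(V_{k+1}^-)$ this follows from
\[
P_k^-d'(P_k^-\psi)=P_k^-d'\psi-Q_k'\psi\,,
\]
since $Q_k'$ takes values in $\ell_{k-1}$. For $s=2k+1$ and $\psi\in\Gamma(Y_{2k+3})$ we have $A_{k+1}\psi=0$. Thus $d'\psi$ takes values in $V_{k+1}^-$, and both sides equal $P_k^-d'\psi$.

Let $\psi$ be a local holomorphic section of $Y_{2k+1}$. Then $A_k\psi=0$, so the curvature of $\hat\nabla_k$ maps $\psi$ to $-Q_k\wedge Q_k\psi$, which takes values in $\ell_{k-1}$. Hence $D_{2k}\psi=\del_k\psi\bmod\ell_{k-1}$ is holomorphic, and $D$ is meromorphic. The last statement holds because $D_s$ is smooth and $\iota_s$ is invertible at $p$.
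\end{proof}

\section{Infinite Willmore sequences}

Assume that $f$ has no dual. By \eqref{eq:orders} the differences $\deg X_s-\deg X_{s-1}$ are bounded. The degrees of $V_k^+$ and $V_k^-$ are
\[
v_k=\deg X_{2k+1}+\deg X_{2k}\,,\qquad -v_k=\deg X_{2k-1}+\deg Y_{2k}\,,
\]
and therefore
\begin{equation}\label{eq:vk}
v_k=-\tfrac23\deg Y_{2k}+O(1)=\tfrac23\sum_{s=0}^{2k-1}\sum_{p\in M}c_s(p)+O(1)
\qquad\text{as }k\to\infty\,.
\end{equation}

Fix a zero $p$ of $\Theta$ and a coordinate $z$ centered at $p$. In suitable holomorphic frames the connection forms of $D$ on $Y_{s+1}$ and on $Y_s$ differ by $c_s\,dz/z$. Thus the residue of $D$ increases by $c_s\ge0$ at each step. By Lemma~\ref{lem:connection} the residue on $Y_s$ is zero whenever $c_s=0$. It follows that the integers $s$ with $c_s(p)=0$ form an interval, possibly empty or unbounded. Hence either $c_s(p)=0$ for all large $s$, or $c_s(p)>0$ for all large $s$. Let $Z$ be the set of points of the second kind. At $p\in Z$ the residues tend to infinity, so for all large $s$ the connection $D$ on $Y_s$ has a pole of one and the same order $m_p\ge1$.

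We claim that for $p\in Z$ and large $s$
\begin{equation}\label{eq:cb}
c_s=m_p+b_{s+3}\,.
\end{equation}
Let $\psi$ represent a holomorphic frame of $Y_{s+1}$ near $p$. Then $d'\psi$ defines a smooth form with values in $E_s$. Its image in $Y_s$ is $D_s\psi$, which vanishes to order $c_s-m_p$. By \eqref{eq:dH} and \eqref{eq:dV} its image in $X_{s+2}$ is $\phi_{s+3}\chi$ for a smooth section $\chi$ of $X_{s+3}$. The inequality $c_{s+1}>0$ implies $\chi(p)\ne0$. Indeed, for $s=2k$ it says that $V_k^+=V_{k+1}^-$ at $p$, so $\chi=P_{k+1}^+\psi$ does not vanish there. For $s=2k+1$ it says that $\ell_k$ is the kernel of $V_{k+1}^-\to X_{2k+4}$ at $p$, and $\psi(p)\notin\ell_k$. Finally, in suitable frames the two projections $E_s\to Y_s$ and $E_s\to X_{s+2}$ agree up to $O(|z|^{c_s})$. Since $c_s-m_p<c_s$, the two images of $d'\psi$ vanish to the same order, which is \eqref{eq:cb}.

By \eqref{eq:orders} and \eqref{eq:cb}, for large $s$ any four consecutive $b_s$ add up to $\ord_p\Theta-m_p$. Hence $m_p\le\ord_p\Theta$, and any four consecutive $c_s$ add up to $\ord_p\Theta+3m_p$. Now \eqref{eq:vk} becomes
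\begin{equation}\label{eq:sigma}
v_k=\tfrac13\sigma_+k+O(1)\,,\qquad \sigma_+=\sum_{p\in Z}(\ord_p\Theta+3m_p)\le 24(g-1)\,.
\end{equation}
Moreover $\sigma_+\ge4$ unless $Z$ is empty.

To treat the case $Z=\emptyset$ we use the associated family
\[
\nabla_\lambda=d+(\lambda^{-1}-1)A'+(\lambda-1)A''\,,\qquad\lambda\in\C^*\,,
\]
of $f$. These complex connections on $V$ are flat, and they are quaternionic for $|\lambda|=1$; see \cite[Sec.~6]{FLPP} and \cite[Sec.~3]{LPP}. By a \emph{formal eigenline} we mean a power series $\psi\in\Gamma(V)[[\lambda]]$ with nowhere vanishing constant term such that $\nabla_\lambda\psi=\theta\psi$ for some $\theta\in\lambda^{-1}\Omega^1(M,\C)[[\lambda]]$. We say that $f$ \emph{covers a torus} if $f=F\circ h$ with a Willmore immersion $F$ of a torus $\C/\Gamma$ and a holomorphic map $h\colon M\to\C/\Gamma$.

\begin{theorem}\label{thm:holonomy}
A compact Willmore surface $f\colon M\to S^4$ with infinite Willmore sequence covers a torus in each of the following cases:
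\begin{enumerate}
\item[(a)] $\nabla_\lambda$ has a parallel subbundle of rank one or three for a set of $\lambda$ with an accumulation point in $\C^*$;
\item[(b)] $f$ has no dual and $\nabla_\lambda$ is reducible for such a set of $\lambda$;
\item[(c)] $f$ has a formal eigenline.
\end{enumerate}
\end{theorem}

The proof is analytic rather than a matter of degrees, and it is given in the last section.

Suppose now that $Z=\emptyset$. If one member of the sequence covers a torus, then by \eqref{eq:orders} the sequence of that torus consists of immersions, and every member covers a torus. So we may renumber the sequence and assume that $\iota_s$ is an isomorphism for all $s\ge3$. We will construct a formal eigenline.

Let $\nabla^k_\lambda$ be the associated family of $f_k$, and consider the uniton \cite{uhlenbeck}
\[
\tau_k=P_k^-+\lambda P_k^+\,.
\]
Conjugation by $\tau_k$ fixes $\hat\nabla_k$, multiplies $A_k'$ and $Q_k''$ by $\lambda$, and multiplies $A_k''$ and $Q_k'$ by $\lambda^{-1}$. As $Q_k=A_{k-1}$, we get $\nabla^{k-1}_\lambda\circ\tau_k=\tau_k\circ\nabla^k_\lambda$. Therefore the image of $G_N=\tau_1\cdots\tau_N$ in $\Gamma(V)[[\lambda]]$ is invariant under $\lambda\nabla_\lambda$.

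For $N\ge2$ the constant term $P_1^-\cdots P_N^-$ of $G_N$ is the projection $V\to Y_{2N}$ followed by $\iota_3\cdots\iota_{2N-1}$. So its image is $Y_3$ at every point. On the other hand each product $P_k^-P_{k+1}^-$ has rank at most one, which gives
\begin{equation}\label{eq:rankone}
\Lambda^2G_N\equiv0\pmod{\lambda^{\lfloor N/2\rfloor}}\,.
\end{equation}
By Lemma~\ref{lem:connection} the bundle $Y_3$ is flat, hence topologically trivial. Choose a smooth complex linear form $\mu$ on $V$ whose restriction to $Y_3$ has no zeros. There is an element $\psi_N$ in the image of $G_N$ with $\mu(\psi_N)=1$, and by \eqref{eq:rankone} every element $\chi$ of this image satisfies
\[
\chi\equiv\mu(\chi)\psi_N\pmod{\lambda^{\lfloor N/2\rfloor}}\,.
\]
Taking $\chi=\psi_{N+1}$ shows that the $\psi_N$ converge to a power series $\psi$. Taking $\chi=\lambda\nabla_\lambda\psi_N$ shows that $\nabla_\lambda\psi=\mu(\nabla_\lambda\psi)\psi$. Thus $\psi$ is a formal eigenline, and $f$ covers a torus by Theorem~\ref{thm:holonomy}. We arrive at the following classification.

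\begin{theorem}\label{thm:class}
Let $f\colon M\to S^4$ be a compact, possibly branched, Willmore surface of genus $g$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] The Willmore sequence of $f$ terminates.
\item[(ii)] The sequence is infinite and $f_{k+2}=f_k$ for all $k$, so that $f$ has a dual.
\item[(iii)] The sequence is infinite, $f$ has no dual, and $f$ covers a torus. Then $v_k=0$ and $W(f_k)=W(f)$ for all $k$.
\item[(iv)] The sequence is infinite and there are integers $4\le\sigma_\pm\le24(g-1)$ with
\[
v_k=\tfrac13\sigma_\pm k+O(1)\,,\qquad W(f_k)=\tfrac{2\pi}{3}\sigma_\pm k^2+O(|k|)\qquad\text{as }k\to\pm\infty\,.
\]
Then $\nabla_\lambda$ is irreducible outside a discrete subset of $\C^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that neither (i) nor (ii) holds. If $f$ covers a torus, its sequence is pulled back from that of the torus. A torus with infinite sequence has trivial normal bundle \cite{LP}, and (iii) follows from \eqref{eq:energy}. If $f$ does not cover a torus, then $Z\ne\emptyset$ for both $f$ and $f^\perp$. Now \eqref{eq:sigma} and \eqref{eq:energy} give the asymptotics in (iv), and Theorem~\ref{thm:holonomy} gives irreducibility. The four cases exclude each other because the energy is bounded in (ii) and (iii).
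\end{proof}

\begin{rem}
In case (ii) we have $v_{k+1}=-v_k$, so $|v_k|\le4(g-1)$ by \eqref{eq:energy}. In case (iv) the degrees $v_k$ run from $-\infty$ to $\infty$ and increase by at most $8(g-1)$ at each step. Thus every infinite sequence has a member with $|v_k|\le 4(g-1)$, and all its members obey this bound if and only if it is of type (ii) or (iii).
\end{rem}

\section{The Morse index}

In this section $f$ is a Willmore immersion with $A\not\equiv0$, whose sequence may or may not terminate. Its Morse index $\Ind(f)$ is the maximal dimension of a space of variations on which the Hessian of $W$ is negative definite, and $f$ is \emph{stable} if $\Ind(f)=0$. The energies of $f$ and $f^\perp$ differ by a topological constant, so the two maps have the same index. As in \cite{SY} we obtain variations from the Riemann--Roch theorem. Geometrically they come from projecting a curve in a higher dimensional quaternionic projective space to $\HP^1$, an operation which preserves the energy \cite{FLPP}.

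The bundle $L^{-1}=\Hom(L,\H)$ has a unique quaternionic holomorphic structure for which the restrictions of constant linear forms are holomorphic \cite{coimbra}, \cite{FLPP}. The restriction of $\sigma\in\Gamma(\Hom(V,\H))$ to $L$ is holomorphic if and only if $*d\sigma=d\sigma\,S$ on $L$. Adding to $\sigma$ a form $\rho$ which vanishes on $L$ changes $d\sigma|_L$ by $-\rho\delta$. Since $\delta$ has no zeros, each holomorphic section has exactly one extension with $d\sigma|_L=0$. So
\[
H^0(L^{-1})=\{\sigma\in\Gamma(\Hom(V,\H)) : d\sigma|_L=0\}\,.
\]
The Serre dual space $H^0(KL)$ consists of the closed $L$-valued $1$-forms $\omega$. These satisfy $*\omega=S\omega$, and their zeros are isolated unless $\omega\equiv0$. We have $2\deg L=v+\deg K$, so in terms of quaternionic dimensions the Riemann--Roch theorem \cite{FLPP} reads
\begin{equation}\label{eq:RR}
h^0(L^{-1})-h^0(KL)=\deg L^{-1}+1-g=-\tfrac12v-2(g-1)\,.
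\end{equation}
We also need the first variation formula \cite[Sec.~6]{coimbra}. For any immersion the form $d{*A}$ takes values in $\Hom(V/L,L)$, and the derivative of $W$ in the direction $\dot f\in\Gamma(\Hom(L,V/L))$ is a fixed non-zero multiple of $\int_M\langle\dot f\,d{*A}\rangle$. A variation of a Willmore immersion therefore lies in the null space of the Hessian if and only if it preserves the equation $d{*A}=0$ to first order.

\begin{lemma}\label{lem:index}
A Willmore immersion with $A\not\equiv0$ satisfies $\Ind(f)\ge2\,(h^0(L^{-1})-2)$.
\end{lemma}

\begin{proof}
Fix $e\in\H^2$ such that $\omega=*Ae\in H^0(KL)$ is non-zero. For $\sigma\in H^0(L^{-1})$ and small real $t$ put $g_t=1+te\sigma$ and $L_t=g_tL$. The gauge $g_t$ takes $(L_t,d)$ to $(L,d+\eta_t)$, where $\eta_t=tg_t^{-1}e\,d\sigma$.

Differentiating $d\sigma|_L=0$ gives $d\sigma\wedge\delta=0$, and hence $*d\sigma=d\sigma\,S$ on all of $V$. Thus $\eta_t$ vanishes on $L$ and satisfies $*\eta_t=\eta_tS$. The part of $\eta_t$ which anticommutes with $S$ therefore has the type of $Q$ and vanishes on $L$. It follows that $S$ is also the mean curvature sphere congruence of $L$ with respect to $d+\eta_t$, and that $A$ is unchanged. In particular the Willmore energy of $L_t$ is constant. The variation $\xi_\sigma$ of $f$ defined by $L_t$ depends real linearly on $\sigma$, and the Hessian vanishes on the space of all $\xi_\sigma$.

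Next we determine when $\xi_\sigma$ lies in the null space. Since $\im A\subset L\subset\ker\eta_t$, the exterior derivative of $*A$ with respect to $d+\eta_t$ is $*A\wedge\eta_t$. Its $t$-derivative at $0$ is $\omega\wedge d\sigma$. Away from the zeros of $\omega$ write $*\omega=\omega N$ with a quaternion valued function $N$ satisfying $N^2=-1$. Then $\xi_\sigma$ lies in the null space if and only if
\begin{equation}\label{eq:null}
*d\sigma=N\,d\sigma\,.
\end{equation}

Suppose that a non-constant $\sigma$ and its multiple $i\sigma$ both satisfy \eqref{eq:null}. Then $N$ commutes with $i$ on some open set, so $N=\pm i$ there. On a smaller open set one of $\omega$ and $\omega j$ is thus a closed $(1,0)$-form $\psi\,dz$, where $\psi$ is a nowhere vanishing section of $L\cap V^+$. The $V^-$ component of $d''\psi=0$ gives $A\psi=0$. Consequently
\[
0=d(*A\psi)=-{*A}\wedge\delta\psi\,.
\]
Because $*A=-AS$ and $*\delta=S\delta$, this forces $A=0$ on the open set, contradicting $\omega\ne0$.

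The space $T$ of holomorphic sections modulo constants has real dimension $4(h^0(L^{-1})-2)$. We have shown that the subspace $T_0$ defined by \eqref{eq:null} satisfies $T_0\cap iT_0=0$. A complement of $T_0$ therefore has at least half the dimension of $T$. Choose representatives for it linearly, and project the corresponding variations to a maximal negative subspace of the Hessian along its Hessian-orthogonal complement. This projection is injective. Indeed, the Hessian is positive semidefinite on the orthogonal complement, so any variation there on which it vanishes lies in the null space.
\end{proof}

\begin{theorem}\label{thm:index}
Let $f\colon M\to S^4$ be a Willmore immersion of a compact surface of genus $g$ with normal bundle degree $v$. If the Willmore sequence of $f$ does not terminate, then
\[
|v|\le 4(g-1)+\Ind(f)\,.
\]
In particular, a stable Willmore immersion with $|v|\ge4g-3$ is, up to orientation, the twistor projection of a holomorphic curve in $\CP^3$, or it is M\"obius equivalent to a minimal surface in $\R^4$. If $|v|\ge4g$, it is a twistor projection.
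\end{theorem}

\begin{proof}
Passing to $f^\perp$ if necessary, we assume $v\le0$. If the sequence is infinite, then $A\not\equiv0$ and its kernel $L_1$ is not constant. Hence $e\mapsto *Ae$ embeds $\H^2$ into $H^0(KL)$. Lemma~\ref{lem:index} and \eqref{eq:RR} give $\Ind(f)\ge|v|-4(g-1)$.

If we only know that $A\not\equiv0$, then still $h^0(KL)\ge1$, and $\Ind(f)\ge|v|-4g+2$. This proves the last statement.
\end{proof}

\section{Reducible holonomy}

It remains to prove Theorem~\ref{thm:holonomy}. We first continue the parallel subbundles to $\lambda=0$. There the formal structure of $\nabla_\lambda$, together with the quaternionic symmetry on the unit circle, shows that the holonomy is abelian. From that point on we can use polynomial Killing fields as in the theory of tori \cite{hitchin}, \cite{BFPP}, \cite{bohle}.

For $\psi\in\Gamma(\Lambda^rV)$, a holomorphic $1$-form $\alpha$ and an antiholomorphic $1$-form $\beta$, consider the equations
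\begin{equation}\label{eq:system}
\nabla_\lambda''\psi=\beta\psi\,,\qquad \lambda\nabla_\lambda'\psi=\alpha\psi\,.
\end{equation}
They make sense for all $\lambda\in\C$. For $\lambda\ne0$ a non-zero solution spans a parallel line subbundle of $\Lambda^rV$.

\begin{lemma}\label{lem:arc}
Suppose that $\Lambda^rV$ has a $\nabla_\lambda$-parallel line subbundle for all $\lambda\in\C^*$, or that $r=1$ and $f$ has a formal eigenline. Then \eqref{eq:system} has a solution $(\lambda,\alpha,\beta,\psi)$ which depends holomorphically on a parameter $t$ near $0\in\C$, with $\psi(0)\not\equiv0$ and $\lambda=t^m$ for some $m\ge1$.
\end{lemma}

\begin{proof}
A flat line bundle has a nowhere vanishing section with harmonic connection form. In the first case we thus have solutions for a sequence $\lambda\to0$. Multiplying $\psi$ by harmonic maps $M\to S^1$ we keep $\beta$ bounded, and we normalize $\|\psi\|_{L^2}=1$. By the elliptic estimates for the first equation, a subsequence of $(\beta,\psi)$ converges smoothly. The limit of $\psi$ is non-zero, so by the second equation $\alpha$ converges as well.

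In the second case $\theta$ is closed because $\nabla_\lambda$ is flat, and its polar part has type $(1,0)$. Multiplying $\psi$ by the exponential of a power series of functions, we make all coefficients of $\theta$ harmonic. This is a formal solution of \eqref{eq:system}, and we take its constant term.

In both cases we have a solution $(0,\alpha_0,\beta_0,\psi_0)$ with $\psi_0\not\equiv0$. We work in the Sobolev space $H^2$ and project the first equation to the image of the Fredholm operator $\nabla_0''-\beta_0$. Near our solution the projected equation determines $\psi$ from its component $\kappa$ in the kernel of this operator, linearly in $\kappa$ and holomorphically in $(\lambda,\beta)$. The same formula for $\psi$ holds for formal solutions. The remaining equations, paired with linear functionals, generate an ideal $\mathcal I$ of germs of holomorphic functions of the finitely many variables $(\lambda,\alpha,\beta,\kappa)$.

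The zero set of $\mathcal I$ is not contained in $\{\lambda=0\}$. In the first case this is clear. In the second case the Nullstellensatz would otherwise put a power of $\lambda$ into $\mathcal I$, which is impossible because $\mathcal I$ vanishes on the formal solution. Hence the zero set contains a holomorphic arc through our solution along which $\lambda$ is not constant.
\end{proof}

Put $n=3$ and $q=\Theta$ if $f$ has no dual, and put $n=4$ and $q=\phi_1\phi_2\phi_3\phi_4$ if it has one. In both cases $q$ is a non-zero holomorphic section of $K^n$. On a disc $U$ without zeros of $q$ choose a coordinate $z$ with $q=dz^n$. Let $e_1$ be a frame of $\ell_0$ and set
\[
e_2=\hat\nabla_{\del_z}e_1\,,\qquad e_3=Q'(\del_z)e_2\,.
\]
Let $e_4$ be a frame of $Y_1$ if $n=3$, and let $e_4=\hat\nabla_{\del_z}e_3$ if $n=4$. Then $e_1,e_2$ is a frame of $V^+$ and $e_3,e_4$ is a frame of $V^-$. The endomorphism $A'(\del_z)$ maps $e_n$ to $e_1$ and kills the other $e_a$. For the ordinary derivatives of the $\C^4$-valued function $e_1$ this means
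\begin{equation}\label{eq:derivatives}
A'(\del_z)\,\del_z^{\,l}e_1=0\quad\text{for }l<n-1\,,\qquad A'(\del_z)\,\del_z^{\,n-1}e_1=e_1\,.
\end{equation}

Write $\lambda=\zeta^n$ and replace $e_a$ by $\zeta^{a-n}e_a$ for $a\le n$. In the rescaled frame
\[
\nabla_\lambda=\hat\nabla+Q+\lambda^{-1}A'+\lambda A''=d+\zeta^{-1}\Phi\,dz+O(1)\,,
\]
where the constant matrix $\Phi$ permutes the first $n$ basis vectors cyclically, and kills the fourth if $n=3$. Its eigenvalues are $\epsilon_a=e^{2\pi ia/n}$ for $a\le n$, and $\epsilon_4=0$ if $n=3$. They are distinct, so the classical splitting procedure \cite{wasow} applies. Successive gauges $1+\zeta^{l+1}T_l$ remove the off-diagonal terms of order $\zeta^l$ from the $dz$-part of the connection. By flatness the lowest off-diagonal term of the $d\bar z$-part would commute with $\Phi$, so this part is diagonal too. The diagonal terms of order $O(1)$ are closed and can be gauged away on $U$.

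We obtain a frame $u_1,\dots,u_4$ of formal Laurent series in $\zeta$ over $U$ with
\[
\nabla_\lambda u_a=\epsilon_a\zeta^{-1}u_a\,dz\,.
\]
The formal endomorphism $\eta$ with $\eta u_a=\epsilon_a\zeta^{-1}u_a$ is parallel. It equals $\zeta^{-1}\Phi+O(1)$ in the rescaled frame, and undoing the rescaling gives
\begin{equation}\label{eq:eta}
\eta=\lambda^{-1}A'(\del_z)+O(\zeta^{1-n})\,.
\end{equation}
We will twice use the following fact, which follows by comparing leading terms. If a non-zero formal Laurent series $y$ of functions on $U$ satisfies $dy=\vartheta y$, where $\vartheta$ is a Laurent series of harmonic forms, then $\vartheta$ has no pole.

\begin{lemma}\label{lem:abelian}
Under any of the assumptions of Theorem~\ref{thm:holonomy}, the form $dz$ extends to a holomorphic $1$-form $\omega$ on $M$. Moreover, for uncountably many $\lambda$ the space of $\nabla_\lambda$-parallel endomorphisms of $V$ has dimension at least four.
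\end{lemma}

\begin{proof}
The set of $\lambda\in\C^*$ for which $\nabla_\lambda$ has a parallel subbundle of rank $r$ is analytic, so it is discrete or all of $\C^*$. By Lemma~\ref{lem:arc} assumption (c) implies (a). If $|\lambda|=1$ and $R$ is a parallel subbundle of rank one or three, then $R+Rj$ or $R\cap Rj$ is a parallel subbundle of rank two. We may therefore assume that every $\nabla_\lambda$ has a parallel subbundle of rank $r$, where $r=2$ if $n=3$, and $r\in\{1,3\}$ if $n=4$. In these cases the sums $\epsilon_J=\sum_{a\in J}\epsilon_a$ over the subsets $J$ with $r$ elements are distinct and non-zero.

Take the solution from Lemma~\ref{lem:arc}, reparametrized so that $\zeta=t^m$, and put $\theta=\lambda^{-1}\alpha+\beta$. Expand the Taylor series of $\psi$ over $U$ in the exterior products $u_J$ of the $u_a$. The coefficients satisfy
\[
dy_J=(\theta-\epsilon_J\zeta^{-1}dz)\,y_J\,.
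\]
So exactly one $y_J$ is non-zero, and the polar part of $\theta$ over $U$ is $\epsilon_J\zeta^{-1}dz$. Since $\theta$ is defined on all of $M$, the form $dz$ extends to a holomorphic form $\omega$, and $\theta=\epsilon_J\zeta^{-1}\omega+O(1)$.

Multiplying $t$ by roots of unity which fix $\lambda$, we obtain $n$ solutions over the same $\lambda$. They belong to the $n$ distinct sets into which $J$ is moved by cyclic permutations of $1,\dots,n$. Their Taylor series show that they are linearly independent for small $t\ne0$. As $\omega$ has a non-zero period, the lines they span have distinct holonomy characters for all but countably many $t$.

For $n=4$ these are four independent parallel lines in $V$ or in $V^*$. For $n=3$ the Taylor series also show that all wedge products of the three solutions vanish. They therefore span a maximal isotropic subbundle of $\Lambda^2V$. Such a subbundle has the form $\Lambda^2R$ with $R$ of rank three, or $R\wedge V$ with $R$ of rank one. Accordingly $R$ or $V/R$ splits into three parallel lines. In every case, for uncountably many $\lambda$, the same one of $V$ and $V^*$ contains three independent parallel lines with distinct characters.

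For these $\lambda$ the commutator subgroup of $\pi_1(M)$ fixes a subspace of dimension at least three of the holonomy representation or of its dual. This is an analytic condition, so it holds on all of $\C^*$. For $|\lambda|=1$ the fixed subspace is quaternionic and hence is the whole space. By analyticity the holonomy is abelian for all $\lambda$.

For the uncountably many $\lambda$ above, the holonomy then has at least three joint generalized eigenspaces. Their dimensions are $1,1,1,1$ or $2,1,1$. A commuting family of $2\times2$ matrices has a commutant of dimension at least two, so the commutant of the holonomy has dimension at least four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holonomy}]
The parallel endomorphisms form the kernel of $(\nabla''_\lambda,\lambda\nabla'_\lambda)$, and also of $(\lambda^{-1}\nabla''_\lambda,\nabla'_\lambda)$. The first family extends to $\lambda=0$ and the second to $\lambda=\infty$, each with one elliptic component. By the finite dimensional reduction used in Lemma~\ref{lem:arc}, the solutions which depend holomorphically on $\lambda$ are locally the kernel of a holomorphic matrix. Hence they form a holomorphic vector bundle over $\CP^1$. Its rank is the generic dimension of the kernel, which is at least four by Lemma~\ref{lem:abelian}. Taking sections with poles only at $\infty$ we find four independent parallel endomorphisms $\xi_1,\dots,\xi_4$ which are polynomial in $\lambda$.

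Over $U$ every formal parallel endomorphism is diagonal in the frame $u_a$, by the fact stated before Lemma~\ref{lem:abelian}, and has constant entries. These endomorphisms form a space of dimension four over $\C((\zeta))$. Thus $\eta=\sum a_l(\zeta)\xi_l$ with Laurent series $a_l$. Keep only the terms of the $a_l$ whose exponents are negative multiples of $n$. By \eqref{eq:eta} this yields a parallel Laurent polynomial in $\lambda$ which over $U$ has the form
\[
\xi=\lambda^{-1}B+B_0+\dots+\lambda^NB_N\,,\qquad A'=B\omega\,,
\]
with $N\ge0$. The lowest coefficient of a parallel Laurent polynomial is holomorphic with respect to $\nabla_0''$, and so is $A'$. Hence these formulas hold on all of $M$.

Let a bar denote conjugation of endomorphisms with right multiplication by $j$. Then $A''=\bar B\bar\omega$, and $\xi^*(\lambda)=\overline{\xi(1/\bar\lambda)}$ is parallel as well. The Laurent polynomial $\Xi=\lambda^{-N}\xi+\lambda^N\xi^*$ has lowest coefficient $B$ and highest coefficient $\bar B$, and it satisfies the Lax equation
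\begin{equation}\label{eq:lax}
d\Xi=(\lambda^{-1}-1)[\Xi,B]\,\omega+(\lambda-1)[\Xi,\bar B]\,\bar\omega
=\mathcal X(\Xi)\,\omega+\mathcal Y(\Xi)\,\bar\omega\,.
\end{equation}
Here $\mathcal X$ and $\mathcal Y$ are quadratic vector fields on the finite dimensional space of Laurent polynomials with exponents between $-N-1$ and $N+1$. The lowest coefficient of \eqref{eq:lax} is a homogeneous linear equation for $B$. So $B$ has no zeros, and its image is $\ell_0$ everywhere.

Fix $p\in M$ with $\omega(p)\ne0$. For $w\in\C$ let $\Psi(w)$ be the image of $\Xi(p)$ under the time one flow of $w\mathcal X+\bar w\mathcal Y$. To see that this is defined, follow a path from $p$ along which $\omega$ takes the constant value $w$. Such a path can be continued through the zeros of $\omega$, so it exists for all time, and $\Xi$ maps it to the required integral curve. Thus $\Psi\colon\C\to\Xi(M)$ is well defined and real analytic.

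Let $z=\int_p\omega$ on the universal cover of $M$. Near $p$ we have $\Xi=\Psi\circ z$. The same construction at other base points shows that $\Xi$ is real analytic away from the zeros of $\omega$, and so $\Xi=\Psi\circ z$ everywhere. It follows that $\Psi$ is invariant under the group $\Gamma$ of periods of $\omega$.

Let $\mathcal B$ be the lowest coefficient of $\Psi$, and let $F\colon\C\to\HP^1$ be the quaternionic line spanned by its image. Then $F$ is real analytic and $\Gamma$-invariant, and $f=F\circ z$. Since $f$ is immersed somewhere, $F$ is injective on some disc, and $\Gamma$ is discrete. Hence $z$ induces a non-constant holomorphic map $h\colon M\to\C/\Gamma$. As $M$ is compact, $h$ is onto and $\C/\Gamma$ is a torus.

Finally we check that $F$ is an immersion. Let $e$ be a local frame of $\im\mathcal B$. Since $q=\omega^n$, the identities \eqref{eq:derivatives} hold for $\mathcal B$ and $e$ away from the critical values of $h$, and by continuity everywhere. Differentiating them gives
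\[
(\del_z^{\,n-2}\mathcal B)\,e=0\,,\qquad(\del_z^{\,n-2}\mathcal B)\,\del_ze=\pm e\,.
\]
So $e$ and $\del_ze$ are linearly independent everywhere. By continuity their pullbacks span $V^+$ at every point of $M$. As $V^+\cap L$ is a complex line, $\del_ze$ does not lie in $e\H$, and $dF$ has no zeros. The map $F$ is conformal and Willmore away from finitely many points of the torus, and hence everywhere.
\end{proof}

\begin{rem}
Part (b) of Theorem~\ref{thm:holonomy} fails for surfaces with a dual. The associated family of a minimal surface in $S^3$ has parallel subbundles of rank two, and Lawson's embedded examples \cite{lawson} of genus $g\ge2$ do not cover a torus. Part (a) applies to them. More generally, it shows that no embedded Willmore surface of genus $g\ge2$ with infinite Willmore sequence has a spectral curve defined by the eigenlines of its holonomy.
\end{rem}

\end{document}
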